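\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\la{\leftarrow}
\def\ra{\rightarrow}

\newtheorem{Prop}{Proposition}
\newtheorem{Lem}{Lemma}
\newtheorem*{Thm}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem*{Rem}{Remark}
\newtheorem*{Ex}{Example}

\begin{document}
\title{\Large\bf Third Order Matching without Interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\subsection*{Abstract}

{\it A {\em third order matching} problem asks whether a simply typed
$\lambda$-term can be made equal to a given ground term by instantiating
variables of order at most three. Dowek showed that this is decidable. We
give a short direct proof. By the pigeonhole principle, every deep third
order term can be shortened, for all arguments at once, without changing
any of its shallow results. No reduction to interpolation problems is
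needed.}

\section*{Introduction}

Given simply typed $\lambda$-terms $a$ and $b$, with $b$ ground, {\em higher
order matching} asks for a substitution that makes $a$ $\beta\eta$-equal to
$b$. This question arises whenever a rule or a quantified statement has to
be fitted to a given expression.

Huet conjectured that it is decidable and settled order two
\cite{Huet76,HueLan}. In \cite{Dowek} Dowek settled order three by bounding
the depth of some solution. In \cite{Pad00} Padovani settled order four, in
\cite{ComJur} Comon and Jurski treated orders three and four with tree
automata, and in \cite{Stirling} Stirling used games to treat first order
three and then all orders. These proofs go through {\em interpolation
problems}, that is, systems of equations $(x~c_1~\dots~c_n) = b$ with ground
arguments, sometimes with disequations. They need both a reduction to such
systems and an analysis of how a solution behaves on each equation.

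We prove Dowek's theorem with neither of these. Let $k$ exceed the depth of
$b$. At order three, an intermediate result of depth $k$ or more is either
discarded or makes the final result too deep to be $b$, so in a solution it
can be changed at will. Now look at a step from a subterm
$(y~s_1~\dots~s_p)$ of a solution to its argument $s_j$, and substitute a
second order term for $y$. If this term is the $j^{th}$ projection, the
step disappears. If not, $s_j$ is discarded or ends up at least one level
down. So when the same step occurs $k+1$ times on a path, its last
occurrence can be deleted {\em whatever is substituted for $y$}: either it
does nothing, or it is discarded, or the result is too deep anyway.

Several ingredients come from earlier work. From \cite{Dowek} we take the
plan of bounding and enumerating solutions, the elementary
proposition~\ref{graft}, the counting of variables along a path, and the two
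ways of shortening a term, by a constant or by a projection. The deletion
of a repeated step for all arguments at once is related to the shrinking
lemma of \cite{Pad12}, which concerns results of depth zero. Neglecting
terms that are too large is familiar from finite models \cite{Statman} and
automata \cite{ComJur}, and proposition~\ref{replace} is the usual induction
for logical relations. Our contribution is the key lemma, whose shortening
does not depend on the equations to be solved, and its direct application
to arbitrary problems. We assume only the existence and uniqueness of normal
forms.

\section{Terms and Their Depth}

\begin{Def}[Types and Terms]
Every type has the form $T_1 \ra \dots \ra T_n \ra U$, where $U$ is one of
finitely many atomic types. Its {\em arity} is $n$. Its {\em order} is $1$
if $n = 0$, and otherwise one more than the largest order of the $T_i$. The
arity and order of a term are those of its type.

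Terms are built from {\em constants}, {\em instantiable variables} and {\em
local variables}; only the last can be bound. As in \cite{Dowek}, there are
finitely many constants, among them one of each atomic type, and constants
and local variables may have any order. A term is {\em ground} if it has no
instantiable variable, and {\em closed} if it has no free variable of either
kind.
\end{Def}

Each well-typed term is $\beta\eta$-equal to a $\beta$-normal $\eta$-long
term, unique up to renaming of bound variables \cite{HinSel,Huet76}. We
identify it with this normal form
$$\lambda \bar v.(f~s_1~\dots~s_p).$$
Here the {\em head} $f$ is a constant or a variable, the {\em arguments}
$s_j$ are again normal forms, and the {\em body} $(f~s_1~\dots~s_p)$ has
atomic type. A bar denotes a possibly empty list. In the notation
$(t~\bar s)$, the length of $\bar s$ is always the arity of $t$.

A {\em substitution} $\rho$ maps finitely many variables to terms of the
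same types, and $\rho f = f$ for every other symbol $f$. We write $\rho s$
for the normal form of the result of applying it to $s$. Bound variables are
always renamed apart from each other and from the substitutions in use, so
that
$$\rho(\lambda \bar v.(f~s_1~\dots~s_p)) =
\lambda \bar v.(\rho f~\rho s_1~\dots~\rho s_p).$$

\begin{Def}[Depth and Size]
The {\em tree} of $s = \lambda \bar v.(f~s_1~\dots~s_p)$ has a root labeled
$\lambda \bar v.f$, whose sons are the trees of the $s_j$. The {\em size} of
$s$ is the number of nodes of this tree. The {\em depth} $|s|$ is $0$ if
$p = 0$, and $1 + \max_j |s_j|$ otherwise.
\end{Def}

\begin{Prop}\label{finite}
The closed terms of a given type and of depth at most $d$ form a finite set
that can be computed.
\end{Prop}

\begin{proof}
We prove this by induction on $d$ for the terms whose constants and free
variables lie in any given finite set $S$. In
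$\lambda \bar v.(f~s_1~\dots~s_p)$ the type determines $\bar v$ up to
renaming, the head $f$ lies in $S \cup \bar v$, and $f$ determines the number
and types of the $s_j$. If $d = 0$ there is no $s_j$. Otherwise the $s_j$ are
terms over $S \cup \bar v$ of depth at most $d-1$.
\end{proof}

\begin{Def}[Used Argument, Projection]
Let $c = \lambda z_1 \dots z_p.e$ have order at most two and body $e$. It
{\em uses} its $j^{th}$ argument if $z_j$ occurs in $e$. It is a {\em
$j^{th}$ projection} if $e = z_j$.
\end{Def}

\begin{Prop}\label{graft}
Let $c$ have order at most two. Then $(c~\bar s)$ depends only on $c$ and
the arguments that $c$ uses, and $|(c~\bar s)| \geq |c|$. If $c$ uses its
$j^{th}$ argument then $|(c~\bar s)| \geq |s_j|$, and this inequality is
strict unless $c$ is a $j^{th}$ projection.
\end{Prop}

\begin{proof}
The $z_j$ have atomic types, so they occur only at leaves of $e$, and
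substituting for them creates no redex. Thus $(c~\bar s)$ is obtained by
grafting $s_j$ at each leaf of $e$ with head $z_j$. This gives the first two
claims. Such a leaf at distance $\delta$ from the root gives
$|(c~\bar s)| \geq \delta + |s_j|$, and $\delta = 0$ only if $e = z_j$.
\end{proof}

\section{Matching Problems}

\begin{Def}[Third Order Matching Problem, Solution]
A {\em third order matching problem} is a finite set of equations $a = b$,
where $a$ and $b$ have the same type, $b$ is ground, and the instantiable
variables of $a$ have order at most three. A {\em solution} is a
substitution $\sigma$ for the instantiable variables of the problem, whose
values have no free local variable, such that $\sigma a = b$ for each
equation.
\end{Def}

A solvable problem has a {\em closed} solution, that is, one with closed
values. Indeed, each instantiable variable left in the values of a solution
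can be replaced by a term $\lambda \bar v.o$, with $o$ a constant of atomic
type. The equations still hold because their right hand sides are ground.

\section{The Depth of a Smallest Solution}

In this section $k$ is a fixed positive integer. We first show that results
of depth at least $k$ may be changed freely, and then use this freedom to
shorten terms.

\subsection{Simulation}

\begin{Def}[Simulation]
For terms of the same type we write
$$s \preceq s' \quad\mbox{if}\quad s = s' ~\mbox{ or }~ |s| \geq k.$$
This relation is reflexive and transitive, and we extend it to lists
componentwise. A term $t'$ {\em simulates} a term $t$ of the same type if
$(t~\bar s) \preceq (t'~\bar s')$ whenever $\bar s \preceq \bar s'$.
\end{Def}

\begin{Prop}\label{replace}
Let $\rho$ and $\rho'$ be substitutions with the same domain. If $\rho' f$
simulates $\rho f$ for each $f$ in this domain, then
$\rho s \preceq \rho' s$ for every term $s$.
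\end{Prop}

\begin{proof}
Let $s = \lambda \bar v.(f~s_1~\dots~s_p)$. By induction,
$\rho s_j \preceq \rho' s_j$ for all $j$. Abstraction preserves $\preceq$,
so it suffices to show
$$(\rho f~\rho s_1~\dots~\rho s_p) \preceq
(\rho' f~\rho' s_1~\dots~\rho' s_p).$$
If $f$ is in the domain, this is the hypothesis. If not, both sides have
head $f$. When the left side has depth less than $k$, so does each
$\rho s_j$, hence $\rho s_j = \rho' s_j$ and the two sides are equal.
\end{proof}

\begin{Prop}\label{self}
Every term of order at most three simulates itself.
\end{Prop}

\begin{proof}
First, if $c \preceq c'$ have order at most two, then $c'$ simulates $c$.
Indeed, let $\bar s \preceq \bar s'$ and $|(c~\bar s)| < k$. By
proposition~\ref{graft}, the term $c$ and all the $s_j$ that it uses have
depth less than $k$. So $c = c'$ and $s_j = s'_j$ for these $j$, whence
$(c~\bar s) = (c'~\bar s')$.

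Now let $t = \lambda \bar y.u$ have order at most three and body $u$, and let
$\bar c \preceq \bar c'$ be lists of arguments for $t$. They have order at
most two, so each $c'_i$ simulates $c_i$. Proposition~\ref{replace}, applied
to $u$ and the substitutions $\bar y \la \bar c$ and $\bar y \la \bar c'$,
gives $(t~\bar c) \preceq (t~\bar c')$.
\end{proof}

\subsection{Shortening a Term}

Let $t = \lambda y_1 \dots y_n.u$ be a closed term of order at most three,
with body $u$. The letter $\theta$ ranges over all substitutions
$\bar y \la \bar c$. Thus $\theta u = (t~\bar c)$, and each $\theta y_i$ has
order at most two.

\begin{Def}[Path, Idle Step, Active Step]
A {\em path} is a sequence of occurrences of subterms
$u = u_0, u_1, \dots, u_m$ in which each $u_{r+1}$ is the body of an argument
of $u_r$. The {\em step} from $u_r$ to $u_{r+1}$ is {\em idle} for $\theta$
if, for some $i$ and $j$, the head of $u_r$ is $y_i$, the step enters its
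$j^{th}$ argument, and $\theta y_i$ is a $j^{th}$ projection. In that case
$\theta u_r = \theta u_{r+1}$, and in particular $u_r$ and $u_{r+1}$ have the
same type. Every other step is {\em active} for $\theta$.
\end{Def}

\begin{Prop}\label{path}
Let $u_0, \dots, u_m$ be a path with $\ell$ steps active for $\theta$, and
let $u'$ be obtained from $u$ by replacing $u_m$ by a term of the same type.
Then $\theta u = \theta u'$ or $|\theta u| \geq \ell + |\theta u_m|$. In
particular $\theta u \preceq \theta u'$ if $\ell \geq k$.
\end{Prop}

\begin{proof}
Write $u'_r$ for what $u_r$ becomes in $u'$, and suppose
$\theta u \neq \theta u'$. Then $\theta u_r \neq \theta u'_r$ for all $r$,
since an equality would propagate up to the root. Consider a step from $u_r$
into its $j^{th}$ argument. If the head of $u_r$ is none of the $y_i$, then
$\theta u_{r+1}$ is the body of an argument of $\theta u_r$, so
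$|\theta u_r| > |\theta u_{r+1}|$. If the head is $y_i$, then $\theta y_i$
uses its $j^{th}$ argument, because $\theta u_r \neq \theta u'_r$. By
proposition~\ref{graft} we get $|\theta u_r| \geq |\theta u_{r+1}|$, strictly
if the step is active. Adding these inequalities gives the result.
\end{proof}

\begin{Lem}[Key Lemma]\label{key}
If $|t| > (n+1)k$, then some closed term $t'$ of smaller size simulates $t$.
\end{Lem}

\begin{proof}
Let $N = (n+1)k$. Choose a path $u_0, \dots, u_{N+1}$ and consider its first
$N$ steps. We construct $u'$ such that $\theta u \preceq \theta u'$ for every
$\theta$.

{\em Case 1: for every $\theta$, at least $k$ of these steps are active.}
Replace $u_N$ by a constant of its type. Proposition~\ref{path} gives
$\theta u \preceq \theta u'$.

{\em Case 2: for some $\theta_0$, more than $nk$ of these steps are idle.}
By the pigeonhole principle, $k+1$ of these idle steps start from the same
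head $y_i$. They all enter the argument with the same index, the one on
which $\theta_0 y_i$ projects. Let the last of them go from $u_m$ to
$u_{m+1}$, and replace $u_m$ by $u_{m+1}$, which has the same type. For an
arbitrary $\theta$, these $k+1$ steps are either all idle or all active. If
they are idle then $\theta u_m = \theta u_{m+1}$, so $\theta u = \theta u'$.
If they are active then $k$ active steps precede $u_m$, so
$\theta u \preceq \theta u'$ by proposition~\ref{path}.

In both cases $t' = \lambda \bar y.u'$ is closed and has smaller size than
$t$. If $\bar c \preceq \bar c'$, then proposition~\ref{self} and the
construction give
$(t~\bar c) \preceq (t~\bar c') \preceq (t'~\bar c')$.
\end{proof}

\begin{Ex}
Let $k = 1$ and take the term $t = \lambda y.(y~A~(y~C~(y~D~B)))$ of
\cite[example 3]{Dowek}, where $A, B, C, D$ are constants of the same atomic
type. The first two steps of its rightmost path are idle for the second
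projection, and case 2 gives $t' = \lambda y.(y~A~(y~D~B))$. If $c$ is the
second projection, or does not use its second argument, then
$(t~c) = (t'~c)$. For every other $c$ we have $|(t~c)| \geq 1$.
\end{Ex}

\subsection{Shortening a Solution}

\begin{Lem}\label{bound}
Consider a solvable third order matching problem whose right hand sides have
depth at most $h$. It has a closed solution $\sigma$ such that
$|\sigma x| \leq (n+1)(h+1)$ for each of its instantiable variables $x$,
where $n$ is the arity of $x$.
\end{Lem}

\begin{proof}
Take $k = h+1$, and let $\sigma$ be a closed solution whose values have the
least total size. Suppose that $|\sigma x| > (n+1)k$. Let $\sigma'$ be
$\sigma$ with the value $\sigma x$ replaced by the smaller term that
lemma~\ref{key} provides. This term simulates $\sigma x$, and the other
values simulate themselves by proposition~\ref{self}. So for each equation
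$a = b$, proposition~\ref{replace} gives $b = \sigma a \preceq \sigma' a$.
Since $|b| < k$, this means $\sigma' a = b$. Hence $\sigma'$ is a smaller
closed solution, a contradiction.
\end{proof}

\section{Deciding Third Order Matching}

\begin{Thm}
It is decidable whether a third order matching problem has a solution.
\end{Thm}

\begin{proof}
By proposition~\ref{finite} we can list the finitely many closed
substitutions that satisfy the bound of lemma~\ref{bound}. We test each of
them by computing normal forms. By lemma~\ref{bound}, the problem is solvable
exactly when one of the tests succeeds.
\end{proof}

\begin{Rem}
The bound in \cite{Dowek} is $(n+1)(h+1)-1$. The theorem does not need this
extra unit, but we recover it by running the proof of lemma~\ref{key} with
$N = (n+1)k-1$, as follows.

Suppose that the head of $u_N$ is none of the $y_i$. Then
$|\theta u_N| \geq 1$, so by proposition~\ref{path} it is enough to have
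$k-1$ active steps in case 1. Failing this, more than $nk$ steps are idle
for some $\theta_0$, and case 2 applies.

Suppose that the head of $u_N$ is $y_i$ and that case 1 fails. Then at least
$nk$ of the first $N$ steps are idle for some $\theta_0$. If $k+1$ of them
share a head, we argue as in case 2. Otherwise each of $y_1, \dots, y_n$
starts exactly $k$ of them. We then choose for $u_{N+1}$ the argument of
$u_N$ on which $\theta_0 y_i$ projects. This gives $k+1$ idle steps with head
$y_i$, and we again argue as in case 2.
\end{Rem}

\section*{Conclusion: Beyond Third Order}

The restriction on orders enters through proposition~\ref{graft}: applying a
second order term is a mere grafting, so a deep argument gives a deep result
unless it is discarded. One order higher this is false, and so is
proposition~\ref{self}. Let $A$ and $B$ be distinct constants of an atomic
type, and let
$$t = \lambda y.(y~\lambda z.z), \qquad
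c = \lambda f.(f~(\dots(f~A)\dots)), \qquad c' = \lambda f.B,$$
with $k$ applications of $f$ in $c$. Then $c \preceq c'$, but $(t~c) = A$ and
$(t~c') = B$, so the fourth order term $t$ does not simulate itself. A proof
along these lines at higher orders would have to compare arguments by their
behavior, as in \cite{Pad00}, and not only by their depth.

\end{document}
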